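\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rank}{\operatorname{rank}}

\title{Ball packings and rigidity in cylindrical normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dewar and Kitson's characterisation of rigid graphs in the cylindrical normed spaces $X\oplus_\infty\mathbb{R}$, where $X$ is generic and has dimension at least $2$. The main step is to find a placement in which the bars whose lengths are measured along the axis form a prescribed forest. We represent the forest by a packing of balls in $X$ and use the signed radii as heights. The combinatorial characterisations of minimal rigidity in dimension $3$ follow.
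\end{abstract}

\section{Introduction}

A graph is \emph{rigid} in a finite dimensional real normed space if its vertices can be placed so that, to first order, every motion which fixes the edge lengths comes from isometries of the space. On the line this amounts to connectivity. The rigid graphs of the Euclidean plane were determined by Pollaczek-Geiringer \cite{pollaczek} and Laman \cite{laman}, and those of all other normed planes by Dewar \cite{planes}. Much less is known in higher dimensions.

One tractable setting is the cylindrical space $Z=X\oplus_\infty\mathbb{R}$. Kitson and Levene \cite{KL} showed that a well-positioned framework in $Z$ splits into a framework in $X$ and a framework on the line. Consequently, a graph which is rigid in $Z$ splits into a graph which is rigid in $X$ and a connected graph. Dewar and Kitson \cite{DK} proved the converse for generic spaces $X$ of dimension at least $2$, settling a conjecture from \cite{KL}. The difficulty lies in finding a placement which induces a given splitting. The only construction we know of is that of \cite[Lemma 2.4]{DK}. It works through a rooted tree level by level, placing each vertex on a sphere about its parent, with radii subject to several smallness conditions. The radii are then perturbed, heights are defined as their alternating sums, and the heights of different levels are compared. A further argument passes from trees to forests.

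In this article we replace that construction with two observations. First, every forest is the contact graph of a packing of balls in $X$: spheres are connected, so there is always room for another leaf. Second, give the ball of radius $r_v$ the height $\pm r_v$, with opposite signs at the two ends of each edge. The difference of two heights is then at most $r_v+r_w$, with equality on edges, and a slight vertical stretch yields the required placement. No levels, decay rates or sums of radii along paths are needed. The final step, perturbing this placement to a regular one, follows the plan of \cite{DK}, but no result of that paper is assumed.

Section \ref{s:frameworks} contains the two observations, which together prove the Key Lemma (Lemma \ref{l:key}). In Section \ref{s:rigidity} we supply proofs of the background on splitting and perturbing frameworks. We then deduce the characterisation for all generic $X$ of dimension at least $2$ (Theorem \ref{t:general}) and its combinatorial form for generic planes (Theorem \ref{t:three}). Section \ref{s:related} discusses the origins of the method.

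\section{Placements in cylindrical normed spaces}
\label{s:frameworks}

Normed spaces are real, non-zero and finite dimensional, and graphs are finite and simple. A \emph{framework} $(G,q)$ in a normed space $X$ consists of a graph $G=(V,E)$ and a \emph{placement} $q\in X^V$ which sends adjacent vertices to distinct points. If $F$ is a subgraph of $G$ then $G-F$ has vertex set $V$ and edge set $E\setminus E(F)$.

\subsection{Blue and green edges}

The \emph{cylindrical} space $Z=X\oplus_\infty\mathbb{R}$ is $X\times\mathbb{R}$ with the norm
\[\|(x,y)\|_Z=\max\{\|x\|_X,|y|\}.\]
We write elements of $Z^V$ as $p=(q,h)$, with $q\in X^V$ and $h\in\mathbb{R}^V$. Following \cite{DK}, a pair of vertices $v,w$ is
\[
\text{\emph{blue} if }\ \|q_v-q_w\|_X>|h_v-h_w|,
\qquad
\text{\emph{green} if }\ \|q_v-q_w\|_X<|h_v-h_w|.
\]
These inequalities are strict, so a coloured pair keeps its colour under small changes of $p$.

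\subsection{Packings and the Key Lemma}

We begin by showing that every forest is the contact graph of a packing of balls.

\begin{lemma}\label{l:packing}
Let $X$ be a normed space with $\dim X\geq 2$ and let $F$ be a forest with vertex set $V$. Then there are centres $q_v\in X$ and radii $r_v>0$ such that, for all distinct $v,w\in V$,
\[
\|q_v-q_w\|_X=r_v+r_w \ \text{ if } vw\in E(F),
\qquad
\|q_v-q_w\|_X>r_v+r_w \ \text{ otherwise.}
\]
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case of one vertex being trivial. Delete a vertex $u$ of degree at most $1$ and choose centres and radii for the remaining forest. Let $B_w$ be the closed ball with centre $q_w$ and radius $r_w$. If $u$ is isolated, add a ball far from all the others.

Otherwise, let $v$ be the neighbour of $u$ and let $S$ be the boundary sphere of $B_v$. Consider the closed sets $S\cap B_w$ with $w\neq u,v$. They are pairwise disjoint, since only neighbours of $v$ contribute points and no two of these are adjacent. None of them equals $S$, since $B_w$ is convex and does not contain $q_v$. As $\dim X\geq2$, the sphere $S$ is connected, and so these finitely many sets do not cover it.

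Choose an uncovered point $x=q_v+r_ve$, where $\|e\|_X=1$, and put $q_u=x+\epsilon e$ and $r_u=\epsilon$. Then $\|q_u-q_v\|_X=r_u+r_v$. If $\epsilon>0$ is small then, for all $w\neq u,v$,
\[\|q_u-q_w\|_X-r_u-r_w\ \geq\ \|x-q_w\|_X-r_w-2\epsilon\ >\ 0.\qedhere\]
\end{proof}

\begin{lemma}[Key Lemma]\label{l:key}
Let $X$ be a normed space with $\dim X\geq 2$ and let $F$ be a forest with vertex set $V$. Then there exists $(q,h)\in (X\oplus_\infty\mathbb{R})^V$ for which the edges of $F$ are green and all other pairs of distinct vertices are blue.
\end{lemma}

\begin{proof}
Take $q$ and $r$ from Lemma \ref{l:packing}. Since $F$ is bipartite, there are signs $\sigma_v=\pm1$ which differ at the ends of each edge. Put
\[h_v=\lambda\sigma_vr_v,\qquad\text{where }\lambda>1.\]
If $vw\in E(F)$ then
\[|h_v-h_w|=\lambda(r_v+r_w)>\|q_v-q_w\|_X.\]
For every other pair, provided $\lambda$ is close enough to $1$,
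\[|h_v-h_w|\leq\lambda(r_v+r_w)<\|q_v-q_w\|_X.\qedhere\]
\end{proof}

\section{Characterising rigid graphs}
\label{s:rigidity}

In this section we pass from the Key Lemma to the main theorems. The definitions agree with those of \cite{DK,KL}.

\subsection{Infinitesimal rigidity}

A \emph{rigid motion} of $X$ is a family of continuous paths $\alpha_x:[-1,1]\to X$, indexed by $x\in X$, such that $\alpha_x(0)=x$, the derivative $\alpha_x'(0)$ exists, and $x\mapsto\alpha_x(t)$ preserves distances for each $t$. By the Mazur--Ulam theorem, $\alpha_x(t)=A_tx+b_t$ where $A_t$ is a linear isometry of $X$ depending continuously on $t$, and $A_0=I$. The vector fields $x\mapsto\alpha_x'(0)$ form a linear space $\mathcal{T}(X)$ of affine maps. (For these facts see \cite[Section 2]{KL}.) Given $q\in X^V$, set
\[\mathcal{T}_X(q)=\{(\eta(q_v))_{v\in V}:\eta\in\mathcal{T}(X)\}.\]

For a graph $G=(V,E)$, define
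\[f_G:X^V\to\mathbb{R}^E,\qquad f_G(q)=(\|q_v-q_w\|_X)_{vw\in E}.\]
We call $(G,q)$ \emph{well-positioned} if $f_G$ is differentiable at $q$, that is, if the norm is differentiable at $q_v-q_w$ for each $vw\in E$. In this case $\mathcal{T}_X(q)\subseteq\ker df_G(q)$ by the chain rule. A well-positioned framework is \emph{infinitesimally rigid} if this inclusion is an equality, \emph{independent} if $df_G(q)$ is surjective, and \emph{minimally infinitesimally rigid} if both conditions hold. The graph $G$ is \emph{rigid}, \emph{independent} or \emph{minimally rigid} in $X$ if some placement has the corresponding property.

The next two results are due to Kitson and Levene \cite[Theorems 44 and 47]{KL}. We include direct proofs.

\begin{lemma}\label{l:trivial}
Let $Z=X\oplus_\infty\mathbb{R}$. Then $\mathcal{T}(Z)$ consists of the maps $(x,y)\mapsto(\eta(x),c)$ with $\eta\in\mathcal{T}(X)$ and $c\in\mathbb{R}$.
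\end{lemma}

\begin{proof}
If $\alpha$ is a rigid motion of $X$ then the paths $(\alpha_x(t),y+ct)$ form a rigid motion of $Z$. This gives one inclusion.

Conversely, let $A_tz+b_t$ be a rigid motion of $Z$. On the open set $\{(x,y):\|x\|_X<y\}$ the norm equals the last coordinate. This set contains $(0,1)$, and so it contains $A_t(0,1)$ for all $t$ in some interval $[-\delta,\delta]$. For these $t$, the isometry $A_t$ preserves the last coordinate near $(0,1)$, and hence everywhere by linearity. Thus $A_t$ preserves both $X\times\{0\}$ and the top face $\{(x,1):\|x\|_X\leq1\}$ of the unit ball. It therefore fixes $(0,1)$, the unique centre of symmetry of that face. So for $|t|\leq\delta$ the motion has the form $(\alpha_x(t),y+\gamma(t))$. Holding each $\alpha_x$ constant on $[-1,-\delta]$ and on $[\delta,1]$ gives a rigid motion of $X$, and it remains to differentiate at $t=0$.
\end{proof}

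\begin{proposition}\label{p:split}
Let $(G,p)$ be a framework in $Z=X\oplus_\infty\mathbb{R}$, with $p=(q,h)$. Let $H$ and $T$ be the spanning subgraphs of $G$ formed by the blue edges and the green edges respectively.
\begin{enumerate}[(a)]
\item $(G,p)$ is well-positioned if and only if every edge is coloured and $(H,q)$ is well-positioned in $X$.
\item In this case, $(G,p)$ is infinitesimally rigid (respectively, independent) if and only if $(H,q)$ is infinitesimally rigid (respectively, independent) and $T$ is connected (respectively, a forest).
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose an edge $vw$ is uncoloured, say $\|q_v-q_w\|_X=h_v-h_w=a$. Adding $t$ to $h_v$ changes its length to $\max\{a,|a+t|\}$, which is not differentiable at $t=0$.

Now suppose every edge is coloured. For all $(q',h')$ near $p$ we have
\[f_G(q',h')=(f_H(q'),\,Mh'),\]
where $M$ is the incidence matrix of $T$, with edges oriented by the heights $h$. This proves (a), and in the well-positioned case it shows that $df_G(p)=df_H(q)\oplus M$. The map $M$ is surjective exactly when $T$ is a forest. Its kernel contains the space $\mathbb{R}\mathbf{1}$ of constant vectors, with equality exactly when $T$ is connected. Since $\mathcal{T}_Z(p)=\mathcal{T}_X(q)\times\mathbb{R}\mathbf{1}$ by Lemma \ref{l:trivial}, part (b) follows.
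\end{proof}

\subsection{Generic spaces}

A well-positioned placement $q$ of $G$ is \emph{regular} if it maximises $\rank df_G(q)$. The space $X$ is \emph{generic} if every graph $G=(V,E)$ has a dense set of regular placements in $X^V$. This holds, for instance, for $\ell_p$-spaces with $1<p<\infty$ \cite[Lemma 2.7]{KP}.

We need one fact from convex analysis: a real-valued convex function on $\mathbb{R}^d$ is differentiable outside a null set, and its derivative is continuous on the set where it exists \cite[Theorem 25.5]{rockafellar}. The following consequence is standard (compare \cite[Section 3]{planes}).

\begin{lemma}\label{l:dense}
Let $X$ be generic and let $H$ be a graph on $V$ which is rigid (respectively, minimally rigid, independent) in $X$. Then every non-empty open set $U\subseteq X^V$ contains a point $q$ such that every graph on $V$ is well-positioned at $q$, and $(H,q)$ is infinitesimally rigid (respectively, minimally infinitesimally rigid, independent).
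\end{lemma}

\begin{proof}
The number $\dim\mathcal{T}_X(q)$ is the rank of a matrix whose entries are affine in $q$. It is therefore maximal on a dense open set, and we may shrink $U$ to lie in this set. Choose a regular placement $q'\in U$ of $H$. By the fact above, applied to the norm, we can choose $q\in U$ at which the complete graph on $V$ is well-positioned, and so close to $q'$ that $\rank df_H(q)\geq\rank df_H(q')$. Then $(H,q)$ is regular. In particular it is independent if $H$ is. If some framework $(H,q^0)$ is infinitesimally rigid then
\[\dim\ker df_H(q)\leq\dim\ker df_H(q^0)=\dim\mathcal{T}_X(q^0)\leq\dim\mathcal{T}_X(q),\]
and so $(H,q)$ is infinitesimally rigid as well.
\end{proof}

We can now prove the general characterisation, which is \cite[Theorem 3.7]{DK}.

\begin{theorem}\label{t:general}
For a generic normed space $X$ with $\dim X\geq2$ and a graph $G=(V,E)$, the following are equivalent.
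\begin{enumerate}[(i)]
\item In $X\oplus_\infty\mathbb{R}$, the graph $G$ is rigid (respectively, minimally rigid, independent).
\item The edges of $G$ can be partitioned between two spanning subgraphs: a graph $H$ which is rigid (respectively, minimally rigid, independent) in $X$, and a connected graph (respectively, tree, forest) $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: Take the blue and green subgraphs of a framework which witnesses (i), and apply Proposition \ref{p:split}.

$(ii)\Rightarrow(i)$: Let $F=T$ if $T$ is a forest, and let $F$ be a spanning tree of $T$ otherwise. By the Key Lemma there exists $h\in\mathbb{R}^V$ for which the open set
\[U=\{q\in X^V:\text{at $(q,h)$, the edges of $F$ are green and those of $G-F$ are blue}\}\]
is non-empty. Choose $q\in U$ by applying Lemma \ref{l:dense} to $H$. Then $(G-F,q)$ is well-positioned. In the minimally rigid and independent cases it equals $(H,q)$. In the rigid case it contains $(H,q)$ as a spanning subframework, so it is infinitesimally rigid. In each case Proposition \ref{p:split} shows that $(G,(q,h))$ has the required property.
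\end{proof}

\subsection{Dimension three}

A graph $G=(V,E)$ is \emph{$(k,\ell)$-tight} if $|E|=k|V|-\ell$ and each subgraph $(V',E')$ with $E'\neq\emptyset$ satisfies $|E'|\leq k|V'|-\ell$. By convention, a single vertex also counts as $(2,3)$-tight. As in \cite{DK}, the passage to counting conditions rests on two known theorems.

\begin{theorem}[Pollaczek-Geiringer \cite{pollaczek}, Laman \cite{laman}, Dewar \cite{planes}]\label{t:plane}
The minimally rigid graphs in a normed plane are the $(2,3)$-tight graphs if the plane is isometrically isomorphic to the Euclidean plane, and the $(2,2)$-tight graphs otherwise.
\end{theorem}

\begin{theorem}[Nash-Williams \cite{NW}]\label{t:trees}
The $(k,k)$-tight graphs are precisely the graphs whose edges can be partitioned into $k$ spanning trees.
\end{theorem}

Combining these with Theorem \ref{t:general} recovers \cite[Theorem 3.10]{DK}.

\begin{theorem}\label{t:three}
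Let $G$ be a graph and let $Z=X\oplus_\infty\mathbb{R}$, where $X$ is a generic normed plane.
\begin{enumerate}[(a)]
\item Suppose $X$ is isometrically isomorphic to the Euclidean plane. Then $G$ is minimally rigid in $Z$ if and only if its edges can be partitioned into a spanning $(2,3)$-tight subgraph and a spanning tree.
\item For any other such $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is minimally rigid in $Z$.
\item The edges of $G$ can be partitioned into three spanning trees.
\item $G$ is $(3,3)$-tight.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{t:general} and \ref{t:plane}, $G$ is minimally rigid in $Z$ exactly when it splits into a spanning tree and a spanning $(2,\ell)$-tight subgraph, where $\ell=3$ in (a) and $\ell=2$ in (b). This proves (a). In (b), Theorem \ref{t:trees} gives $(i)\Leftrightarrow(ii)$ with $k=2$, and $(ii)\Leftrightarrow(iii)$ with $k=3$.
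\end{proof}

\section{Related work}
\label{s:related}

The closest earlier argument is the proof of \cite[Lemma 2.4]{DK}, which already uses spheres indexed by the vertices of a tree, and heights which alternately rise and fall. The gain here comes from making the spheres tangent and reading each height from a single radius. All comparisons of heights then reduce to $|\pm r_v\pm r_w|\leq r_v+r_w$.

Regarding a sphere with a signed radius as a point in a space of one more dimension is the classical cyclographic model of Laguerre geometry; see \cite{FS}. Scheinerman \cite{scheinerman} used disc packings for a related purpose, to represent the incidence orders of planar graphs by containment of discs. Lemma \ref{l:packing} is presumably folklore. For the Euclidean plane it is a very special case of Koebe's theorem that every planar graph is the contact graph of a disc packing. Schramm extended that theorem to homothetic copies of any smooth convex body in the plane. See \cite[Section 1]{packings} for both statements, and the rest of that paper for other links between packings and rigidity in normed planes.

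\begin{remark}
The proof of Lemma \ref{l:key} applies unchanged to any bipartite contact graph of balls in $X$. Thus, when $X$ is a smooth normed plane, Schramm's theorem allows any bipartite planar graph to be prescribed as the graph of green pairs.
\end{remark}

\begin{remark}
The assumption $\dim X\geq2$ is used only to make spheres connected. On the line, Lemma \ref{l:packing} fails for a star with three leaves. For $\dim X=1$, Clinch and Kitson \cite{CK} realise any partition of a graph into two spanning trees as its blue and green subgraphs, by a different method.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CK}
K.~Clinch, D.~Kitson,
{\em Constructing isostatic frameworks for the $\ell^1$ and $\ell^\infty$-plane},
Electronic Journal of Combinatorics, 27(2) (2020), \#P2.49.

\bibitem{planes}
S.~Dewar,
{\em Infinitesimal rigidity in normed planes},
SIAM Journal on Discrete Mathematics, 34(2) (2020), pp.~1205--1231.

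\bibitem{packings}
S.~Dewar,
{\em Homothetic packings of centrally symmetric convex bodies},
Geometriae Dedicata, 216 (2022), article 11.

\bibitem{DK}
S.~Dewar, D.~Kitson,
{\em Rigid graphs in cylindrical normed spaces},
arXiv:2305.08421 (2023).

\bibitem{FS}
J.~P.~Fillmore, A.~Springer,
{\em New Euclidean theorems by the use of Laguerre transformations -- some geometry of Minkowski $(2+1)$-space},
Journal of Geometry, 52 (1995), pp.~74--90.

\bibitem{KL}
D.~Kitson, R.~H.~Levene,
{\em Graph rigidity for unitarily invariant matrix norms},
Journal of Mathematical Analysis and Applications, 491(2) (2020), 124353.

\bibitem{KP}
D.~Kitson, S.~C.~Power,
{\em The rigidity of infinite graphs},
Discrete \& Computational Geometry, 60 (2018), pp.~531--557.

\bibitem{laman}
G.~Laman,
{\em On graphs and rigidity of plane skeletal structures},
Journal of Engineering Mathematics, 4 (1970), pp.~331--340.

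\bibitem{NW}
C.~St.~J.~A.~Nash-Williams,
{\em Edge-disjoint spanning trees of finite graphs},
Journal of the London Mathematical Society, 36 (1961), pp.~445--450.

\bibitem{pollaczek}
H.~Pollaczek-Geiringer,
{\em \"Uber die Gliederung ebener Fachwerke},
Zeitschrift f\"ur Angewandte Mathematik und Mechanik, 7(1) (1927), pp.~58--72.

\bibitem{rockafellar}
R.~T.~Rockafellar,
{\em Convex Analysis},
Princeton University Press (1970).

\bibitem{scheinerman}
E.~R.~Scheinerman,
{\em A note on planar graphs and circle orders},
SIAM Journal on Discrete Mathematics, 4(3) (1991), pp.~448--451.

\end{thebibliography}

\end{document}
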